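# An equation of state *à la* Carnahan–Starling for hard hyperspheres in high dimensions, with its exact leading error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted average of the Percus–Yevick compressibility and virial equations of state is known to fit simulations of five-dimensional hard hyperspheres. Here the construction is proved to work in every sufficiently high dimension $d$, for packing fractions up to $0.153\,d\,2^{-d}$. The two routes bracket the true pressure, and the exact weight is asymptotically independent of density. It behaves as $\sqrt{27/(2\pi d)}\,(243/256)^{d/2}$, so the conjectured limit $\frac12$ is false. The resulting equation has no fitted parameter and is exponentially more accurate than either route. The proof shows that the virial series is asymptotic to all orders throughout this density range.

---

Fluids of hard hyperspheres help to decide which features of an approximate equation of state (EOS) are accidents of three dimensions. Consider spheres of unit diameter in $d$ dimensions, set $k_BT=1$, and measure volumes in units of the exclusion ball $V_x=\{y:|y-x|<1\}$. The number density is then $\rho=2^d\eta$, where $\eta$ is the packing fraction. The compressibility factor $Z=p/\rho$ has the virial series $1+\sum_{n\ge2}B_n\rho^{n-1}$, with $B_2=\frac12$.

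Many approximate EOS are built from these coefficients, which are known exactly through $B_4$ in many dimensions [1] and numerically well beyond [2]. One of the most successful is that of Luban and Michels (LM) [3],

$$Z_{\rm LM}=1+B_2\rho\,\frac{1+(B_3/B_2-u)\rho}{1-u\rho+v\rho^2},\qquad u=\zeta\frac{B_4}{B_3},\quad v=(\zeta-1)\frac{B_4}{B_2},$$

where $\zeta$ is fitted to simulations.

Another source of approximations is the Percus–Yevick (PY) equation, which is solvable for odd $d$ [4]. Its compressibility and virial routes give different results, $Z_c$ and $Z_v$. The Carnahan–Starling (CS) EOS [5] is the case $d=3$, $\alpha=\frac23$ of

$$Z_{\rm CS}=\alpha Z_c+(1-\alpha)Z_v. \tag{1}$$

Santos [6] found that $\alpha=\frac35$ fits the data for $d=5$ to about $0.3\%$. He conjectured that a constant weight works in general, and suggested $\alpha=(d+1)/2d$. Later fits gave $\frac56$ for $d=7$ [7], which already spoke against that formula, and $0.56$ for $d=5$ [8]. The evidence for the bracketing and for a nearly constant weight has remained numerical.

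For large $d$, formal resummations of diagrams predict that the second virial term dominates far beyond $\rho=1$, where the series is expected to stop converging [9]. Rigorous control of the density expansion [10,11] covers only $\rho$ of order one. At $\rho$ of order $d$, there are lower bounds on the density at given activity [12], and Göbel *et al.* [13] recently proved that there is no phase transition. I know of no earlier estimate of the true error of the PY routes at such densities.

The goal of this Note is to determine that error and the correct weight. Let $K$ be the indicator function of $V_0$, and let $\omega=K*K$ be the overlap volume of two exclusion balls. For a connected graph $G$, let $I(G)$ be the integral of $\prod_{ij\in G}K(x_i-x_j)$ over all vertices but one. Write $R_n$ for this integral when $G$ is the ring with $n$ vertices. I take

$$\alpha^{(d)}=\frac{B_4-B_4^v}{B_4^c-B_4^v}, \tag{2}$$

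where superscripts denote PY coefficients. This is one of the three conflicting estimates considered for $d=5$ in Ref. [6].

Fix $0<c<c_0=\frac12\ln(e/2)=0.1534\ldots$ Throughout, $f\lesssim g$ means $|f|\le e^{o(d)}g$, and $f\sim g$ means $f/g\to1$. Both hold as $d\to\infty$, uniformly in $0<\rho\le cd$ and in the positions of any points involved. The $o(d)$ may depend on fixed quantities, such as the number of points. The PY solution is the branch that continues from $\rho=0$; its existence is part of the proof.

**Theorem 1.** *For every $A>0$ and every sufficiently large fixed $D$,*

$$\Big|Z-1-\sum_{n=2}^{D}B_n\rho^{n-1}\Big|\le\rho^4e^{-Ad}\qquad(0<\rho\le cd)$$

*for all large $d$. The same holds for $Z_v$ and $Z_c$ with their own virial coefficients.*

**Theorem 2.** *The errors of the PY routes are*

$$Z-Z_v\sim\tfrac14\omega(1)^2\rho^3,\qquad Z_c-Z\sim\tfrac18R_4\rho^3, \tag{3}$$

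*so $Z_v<Z<Z_c$ for large $d$. The exact mixing weight satisfies*

$$\frac{Z-Z_v}{Z_c-Z_v}\sim\alpha^{(d)}\sim\sqrt{\frac{27}{2\pi d}}\left(\frac{243}{256}\right)^{d/2}. \tag{4}$$

*With the weight (2),*

$$Z-Z_{\rm CS}\sim\tfrac15\alpha^{(d)}R_5\rho^4=\rho^4\left(\frac{30375}{65536}\right)^{d/2}e^{o(d)}. \tag{5}$$

*No density-independent weight gives a maximum error on $0<\rho\le cd$ with a smaller exponential rate.*

Table I compares the resulting errors. The weight $(d+1)/2d$ is eventually worse than the virial route alone. The weight (2) improves exponentially on both routes, and also on the LM form with bounded $\zeta$, which uses the same virial coefficients.

I first deduce Theorem 2 from Theorem 1. An integral over $m$ vectors that depends only on their Gram matrix $\Gamma$ can be written as an integral over $\Gamma$. The weight is $(\det\Gamma)^{(d-m-1)/2}$, times a factor that is $e^{o(d)}$ in the present units. Hence, as in Ref. [14],

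$$I(G)=\theta(G)^{d/2}e^{o(d)},$$

where $\theta(G)$ is the largest Gram determinant of the vectors $x_i-x_1$ when all edges have length at most one.

Give the edges of an $n$-vertex graph nonnegative weights with sum $n-1$. The reduced weighted Laplacian $L$ satisfies $\operatorname{tr}(L\Gamma)\le n-1$. The arithmetic–geometric mean inequality then gives $\theta(G)\le1/\det L$, where $\det L$ is the weighted count of spanning trees. Equal weights give $\theta(K_4)\le\frac12$ for the complete graph. For the ring they give

$$\theta_n=\frac{n^{n-2}}{(n-1)^{n-1}},$$

which is attained by unit edge vectors with mutual products $-1/(n-1)$. Thus $\theta_3=\frac34$, $\theta_4=\frac{16}{27}$, $\theta_5=\frac{125}{256}$, and $\theta_n$ decreases to zero.

The intersection of two unit balls at distance $r$ lies in a ball of radius $(1-r^2/4)^{1/2}$. Therefore

$$\omega(r)\le(1-r^2/4)_+^{d/2},\qquad \int\omega^l\lesssim\kappa_l^{d/2},\qquad\kappa_l=\frac{4l^l}{(l+1)^{l+1}}\quad(l\ge2). \tag{6}$$

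Adding edges or attaching vertices cannot increase $I(G)$. A graph integral with two fixed roots is radial and log-concave in their separation, by Prékopa's theorem, so it decreases with distance. Its contact value is therefore at most the integral of the graph obtained by joining the roots. Likewise $K*K*K\le R_3$ everywhere.

**Lemma 1.** *Every two-connected graph with at least five vertices, except the pentagon, has $I(G)\lesssim(4/9)^{d/2}$.*

*Proof.* Take a longest cycle. If its length is at least six, use $\theta_6<\frac49$. Otherwise, either the graph contains a pentagon with a chord, or a path through additional vertices joins two vertices of the cycle. By maximality, such a path has two edges and nonadjacent ends.

A square with such a path has integral $\int\omega^3$, and $\kappa_3=\frac{27}{64}<\frac49$. A pentagon with such a path has integral $\int\omega^2\,(K*K*K)\le R_4R_3$, and $\theta_4\theta_3=\frac49$. For the pentagon with a chord, put weight $\frac5{12}$ on the chord, $\frac23$ on the other two edges of the triangle, and $\frac34$ on the remaining three edges. Then $\det L=\frac94$. ∎

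*Proof of Theorem 2.* I use the standard graph expansions [15]. The coefficient of $\rho^2$ in the exact cavity function is

$$-K*K*K+2K*(K\omega)+\tfrac12\omega^2-\tfrac12\chi,$$

where $\chi$ is the two-rooted graph that closes to $K_4$. The PY theory keeps the first two terms. Put $I_\diamond=\int K\omega^2$, so that $I_\diamond\lesssim(9/16)^{d/2}$ by (6). Then

$$B_4=-\tfrac18\left[3R_4-6I_\diamond+I(K_4)\right],\qquad B_4^c=-\tfrac14R_4+\tfrac12I_\diamond,$$

and

$$\delta_v\equiv B_4-B_4^v=\tfrac14\left[\omega(1)^2-\chi(1)\right],\qquad \delta_c\equiv B_4^c-B_4=\tfrac18\left[R_4-2I_\diamond+I(K_4)\right].$$

The overlap is the volume of two spherical caps. Laplace's method gives, locally uniformly in $0<r<2$,

$$\omega(r)\sim\frac{4}{r\sqrt{2\pi d}}\left(1-\frac{r^2}{4}\right)^{(d+1)/2}.$$

The integral $R_4=d\int_0^2r^{d-1}\omega(r)^2dr$ has its saddle point at $r^2=\frac43$. Consequently

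$$\omega(1)^2\sim\frac6{\pi d}\left(\frac9{16}\right)^{d/2},\qquad R_4\sim\sqrt{\frac{32}{3\pi d}}\left(\frac{16}{27}\right)^{d/2}.$$

Since $\chi(1)\le I(K_4)\lesssim2^{-d/2}$, we have $\delta_v\sim\omega(1)^2/4$ and $\delta_c\sim R_4/8$. This gives the asymptotic form of $\alpha^{(d)}=\delta_v/(\delta_v+\delta_c)$ in (4).

Both routes reproduce $B_2$ and $B_3$. At fifth order, the pentagon contributes $\frac25R_5$ to $B_5$ and $\frac15R_5$ to $B_5^c$. The corresponding chain is kept in the PY cavity function, so it cancels in $B_5-B_5^v$. Lemma 1 and the bound on contact values cover every other graph at fifth order, and every graph at each fixed higher order. Theorem 1 with $A=1$ now gives

$$Z-Z_v=\delta_v\rho^3+E_1,\qquad Z_c-Z=\delta_c\rho^3-\tfrac15R_5\rho^4+E_2,\qquad E_1,E_2\lesssim\rho^4(4/9)^{d/2}.$$

Equations (3) and (4) follow. In $Z-Z_{\rm CS}=(1-\alpha)(Z-Z_v)-\alpha(Z_c-Z)$, the cubic terms cancel for the weight (2). This proves (5), because $\frac{243}{256}\cdot\frac{125}{256}>\frac49$.

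A different weight changes the error by a constant multiple of $Z_c-Z_v\sim R_4\rho^3/8$. Such a term cannot cancel the quartic term (5) to leading order at both $\rho=cd$ and $\rho=cd/2$. This proves the last assertion. ∎

The remaining entries of Table I follow from the same estimates. In particular, $Z_{\rm LM}$ differs from the series truncated after $B_4$ by

$$\rho^4\,\frac{uB_4-vB_3-vB_4\rho}{1-u\rho+v\rho^2}\lesssim\rho^4\left(\frac{1024}{2187}\right)^{d/2}$$

for bounded $\zeta$. This is negligible compared with $R_5\rho^4$.

I now turn to Theorem 1. The plan is to show that $Z$ is extremely close to *some* polynomial in $\rho$, and to identify that polynomial at low density. No convergence of the series at large $\rho$ is needed.

Call $f(\rho)$ *$A$-polynomial* if it differs on $[0,cd]$ by $\lesssim e^{-Ad}$ from a polynomial whose degree $D$ is independent of $d$ and of point positions. At the cost of a constant factor, this polynomial can be taken to be the interpolant at $D+1$ equally spaced nodes. It is then linear in $f$ and bounded by a constant times $\sup|f|$. Sums and multiplication by $\rho$ preserve the property. For $a\ge0$ there are two further rules:

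(i) Integration against a bounded $\rho$-independent function, supported on a set of volume $\lesssim e^{-ad}$, raises $A$ to $A+a$.

(ii) The product of two $A$-polynomial functions, each $\lesssim e^{-ad}$, is $(A+a)$-polynomial.

**Lemma 2.** *Suppose $f$ is $A$-polynomial for every $A$. Suppose also that $f=\sum_nf_n\rho^n$ for $0\le\rho<1/C$, with $|f_n|\le C^{n+1}$ and $C$ independent of $d$. Then for every $A$ and every sufficiently large fixed $D$, we have $|f-\sum_{n\le D}f_n\rho^n|\le\rho^4e^{-Ad}$ on $[0,cd]$ for large $d$.*

*Proof.* Take an integer $A'\ge A+6$. Let $\Pi$ be a polynomial of degree at most $D$, with $D\ge A'$, such that $f-\Pi\lesssim e^{-A'd}$. On $[0,h]$, with $h=e^{-d/D}$,

$$\sum_{n\le A'D}f_n\rho^n-\Pi\lesssim e^{-A'd}.$$

Norms on polynomials of fixed degree are equivalent. So for $n\le D$, the coefficient of $\rho^n$ in this difference is $\lesssim h^{-n}e^{-A'd}\le e^{-(A'-1)d}$. We may therefore replace $\Pi$ by the Taylor polynomial of degree $D$, with error $\lesssim e^{-(A'-1)d}$. This proves the claim for $\rho\ge e^{-d}$. For smaller $\rho$, use the bound $O(\rho^{D+1})$ on the tail of the series. ∎

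Normalize the Fourier transform so that convolutions become products and Plancherel's identity holds. Proposition 1.2 of Ref. [13] states that

$$\lambda_{\rm spec}\equiv1/\sup(-\hat K)=e^{(c_0+o(1))d}. \tag{7}$$

**Lemma 3.** *For large $d$, the PY solution exists on $[0,cd]$, and $Z_v$ and $Z_c$ satisfy the hypotheses of Lemma 2.*

*Proof.* Write the direct correlation function as $-K-g$, with $g$ radial and supported in $V_0$. Write the cavity function as $1+\psi$. The PY equation reads

$$g=K\psi,\qquad\hat\psi=\Phi(\hat K+\hat g),\qquad\Phi(z)=\frac{\rho z^2}{1+\rho z}.$$

Regard it as $g=\Psi(g)$ on the ball $\|g\|_2\le\tau$, where $\tau=\|\hat K\|_4=R_4^{1/4}$ is exponentially small. Allow either $\rho\in[0,cd]$ or complex $|\rho|\le\frac14$.

Because $|V_0|=1$, we have $\|\hat g\|_q\le\|g\|_2$ for $2\le q\le\infty$. By (7) and $|\hat K|\le1$, the values $z=\hat K+\hat g$ satisfy $|1+\rho z|\ge\frac12$. Hence $|\Phi'(z)|\le6|\rho z|$, and Hölder's inequality gives

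$$\|\hat\psi_1-\hat\psi_2\|_2\le18|\rho|\tau\|g_1-g_2\|_2,\qquad \|\hat\psi_1-\hat\psi_2\|_1\le18|\rho|\,\|g_1-g_2\|_2. \tag{8}$$

Also $\|\Psi(0)\|_2\le2|\rho|\tau^2$. Thus $\Psi$ is a contraction of the ball, and its fixed point has $\|g\|_2\le4|\rho|\tau^2$. The fixed point is continuous in $\rho$. For $|\rho|<\frac14$, both $g$ and $\psi$ are analytic and bounded independently of $d$, so Cauchy's estimate bounds their Taylor coefficients.

Let $\Phi_k(z)=\rho z^2\sum_{i<k}(-\rho z)^i$. Then $|\Phi-\Phi_k|\le2|\rho|^{k+1}|z|^{k+2}$. For even $n$ we have $\int\hat K^n=R_n$ and $\int|\hat g|^n\le\tau^n$. Replacing $\Phi$ by $\Phi_k$ therefore costs, in both $L^1$ and $L^2$, less than any prescribed exponential once $k$ is large and even.

Suppose $g$ is $A$-polynomial as an $L^2$-valued function; this is true for $A=0$. Its interpolant $\Pi$ lies in the ball, and $\|g-\Psi(\Pi)\|_2\lesssim\tau e^{-Ad}$ by (8). Replacing $\Phi$ by $\Phi_k$ makes $\Psi(\Pi)$ a polynomial in $\rho$. So $A$ increases by a fixed positive amount. By iteration, $g$ is $A$-polynomial for every $A$. The second bound in (8) gives the same conclusion for $\psi$ in the supremum norm. Finally, use

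$$Z_v=1+\tfrac12\rho[1+\psi(1)],\qquad\partial_\rho(\rho Z_c)=1+\rho[1+\hat g(0)].\qquad∎$$

It remains to treat the true fluid. Its virial series converges for $\rho<\frac17$, with $|B_n|\le7^{n-1}$ [10]. By Lemma 2, it suffices to prove that $Z$ is $A$-polynomial for every $A$.

Choose $c<c'<c_0$, and consider activities $\lambda\le\lambda_*=e^{c'd}$. For $\lambda<\lambda_{\rm spec}$, the Gibbs measure is unique, the pressure is analytic, and the density increases strictly with $\lambda$ [13]. Uniqueness makes the measure invariant under Euclidean motions.

Let $\gamma$ be the random set of centers, $N(U)$ the number of centers in $U$, and $P(U)$ the probability that $U$ is empty. Define

$$\xi(x)=\lambda\,\mathbf 1\{N(V_x)=0\}.$$

For $X=(x_1,\ldots,x_n)$, put $U_X=\bigcup_iV_{x_i}$ and $H(X)=\prod_{i<j}[1-K(x_i-x_j)]$. The correlation functions are

$$\rho_n(X)=H(X)\,\mathbb E\prod_i\xi(x_i)=H(X)\lambda^nP(U_X).$$

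Denote their truncated (Ursell) versions by $u_n$.

The main tool is the Poincaré inequality of Kondratiev, Kuna, and Ohlerich [16], which also underlies Ref. [13]. For bounded local $f$ and large $d$,

$$\operatorname{Var}f\le2\,\mathbb E\int\xi(y)(\nabla_yf)^2dy,\qquad\nabla_yf=f(\gamma\cup y)-f(\gamma). \tag{9}$$

It also holds for a position-dependent activity bounded by $\lambda_*$, with the corresponding $\xi$. To see this, work in finite volume with the reversible dynamics $\mathcal L$ having death rate one and birth rate $\xi$. Where $\xi(x)>0$,

$$-\nabla_x\mathcal Lf=\nabla_xf-\mathcal L^x\nabla_xf+\int K(x-y)\xi(y)\nabla_yf\,dy,$$

where $\mathcal L^x$ suppresses births in $V_x$. Multiply by $\xi(x)\nabla_xf$, integrate, and average. The second term contributes a nonnegative amount, and the third is bounded below using (7). This yields

$$\mathbb E(\mathcal Lf)^2\ge(1-\lambda_*/\lambda_{\rm spec})\,\mathbb E\int\xi(\nabla f)^2,$$

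so the spectral gap is at least $\frac12$. The inequality passes to infinite volume for the measures used below, whose activity differs from $\lambda$ only on a bounded set.

From now on, $U$ is a union of at most $n$ exclusion balls. Put

$$M=\int_U\xi,\qquad M_y=\int_{U\cap V_y}\xi=-\nabla_yM.$$

**Lemma 4.** *For large $d$ we have $\rho\le d$. There is $a_1>0$, independent of $n$, such that $\ln P(U)+\rho|U|\lesssim e^{-a_1d}$.*

*Proof.* Let $S$ be the part of $U$ where $\xi>0$, so that $|S|=M/\lambda$. Then

$$\int\xi M_y^2\,dy\le\lambda^3\iint_{S\times S}\omega(x-x')\,dx\,dx'.$$

By the Riesz rearrangement inequality, the right side is largest when $S$ is a ball. (Rearrangement of the free volume was used for packing bounds in Ref. [17].) Let $\Omega(v)$ be the mean of $\omega(x-x')$ over a ball of volume $v$. Since $\Omega(v)$ decreases and $v^2\Omega(v)$ increases,

$$\int\xi M_y^2\,dy\le\lambda_*M^2\Omega(M/\lambda_*)\le\varepsilon(1+M^2),\qquad\varepsilon=\lambda_*\Omega(1/\lambda_*).$$

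The ball of volume $1/\lambda_*$ has radius $r=e^{-c'}$. Apply the overlap bound (6) to both radii, and write the squared separation as $4w$. This gives

$$\varepsilon\lesssim\Big[r^{-6}\max_{0\le w\le r^2}4w(1-w)(r^2-w)\Big]^{d/2}\le\Big[\tfrac2{27}(1+r^{-2})^3\Big]^{d/2}.$$

The second step uses $(1-w)(r^2-w)\le[(1+r^2)/2-w]^2$. The last bracket is below $(2+e)^3/108<0.98$, so $\varepsilon$ is exponentially small.

Now use a Kirkwood charging process. Weight the measure by $(1-t)^{N(U)}$, which reduces the activity in $U$ to $(1-t)\lambda$. Keep the definition of $M$ unchanged, and put $m(t)=\mathbb E_tM$. Since $\mathbb E_tN(U)=(1-t)m(t)$,

$$\ln P(U)=-\int_0^1m(t)\,dt,\qquad m'(t)=-\frac{\operatorname{Cov}_t(M,N(U))}{1-t}.$$

Inequality (9) gives $\operatorname{Var}_tN(U)\le2(1-t)m$. It also gives $\operatorname{Var}_tM\le2\varepsilon(1+m^2+\operatorname{Var}_tM)$, and hence $\operatorname{Var}_tM\le4\varepsilon(1+m^2)$. Therefore

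$$|m'|\le3\sqrt\varepsilon\,(1+m)^{3/2}(1-t)^{-1/2},$$

and $(1+m)^{-1/2}$ varies by at most $3\sqrt\varepsilon$ on $[0,1)$.

For $U=V_0$, we have $\int_0^1m=\ln(\lambda/\rho)$. If $\rho\ge1$, then $m(t)\le c'd$ for some $t$, and so $\rho=m(0)\le d$. For general $U$, it follows that $m(0)=\rho|U|\le nd$ and $m(t)-m(0)\lesssim\sqrt\varepsilon$. ∎

In particular $\lambda\sim\rho e^\rho$, so the activities $\lambda\le\lambda_*$ cover the whole range $\rho\le cd$.

We have $n-|U_X|\le\sum_{i<j}\omega(x_i-x_j)$. Lemma 4 and (6) therefore give

$$\mathbb E\prod_{i=1}^n\xi(x_i)\le2\rho^n\quad\text{if all }|x_i-x_j|\ge d^{-1/4}. \tag{10}$$

Thus $\rho_n\lesssim1$ and $u_n\lesssim1$ everywhere. For the excluded configurations we use the trivial bound $\lambda^n$. Within a region of volume $e^{O(d)}$, their total contribution to an integral is at most $e^{O(d)}d^{-d/4}$, which is smaller than every exponential.

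**Lemma 5.** *For every $n$ and $A$, and every sufficiently large fixed $k$,*

$$\ln P(U)=\sum_{j=1}^k\frac{(-1)^j}{j!}\int_{U^j}u_j+O(e^{-Ad}). \tag{11}$$

*Proof.* Define the star integrals

$$Q_1=\int_U\xi(y)M_y\,dy,\qquad Q_l=\int\xi(y)M_y^l\,dy\quad(l\ge2).$$

Their variables lie in a region of volume at most $n2^d$. When $\xi$ is replaced by one, they are bounded by $n^2R_3$ and $n^l\int\omega^l$, respectively. Expanding a fixed integer power and applying (10) gives

$$\mathbb EQ_l^q\lesssim\kappa_l^{qd/2}, \tag{12}$$

where we set $\kappa_1=\frac34$. All $\kappa_l$ are at most $\frac34$, and $\kappa_l\to0$.

Put $F=M-\rho|U|$. By (9), $\mathbb EF^2\le2\mathbb EQ_2$. Apply (9) to $F^q$, using $|\nabla_yF^q|\le C_q(|F|^{q-1}M_y+M_y^q)$. Young's inequality absorbs the term $F^{2q-2}Q_2$, leaving

$$\mathbb EF^{2q}\le2(\mathbb EF^q)^2+C'_q\,\mathbb E(Q_2^q+Q_{2q}).$$

Iterate over $q=2,4,8,\ldots$ and interpolate between successive powers. Together with (12), this gives $\mathbb E|F|^q\lesssim e^{-A_qd}$ for all $q\ge1$, with $\inf_qA_q>0$ and $A_q\to\infty$.

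Consider $\Lambda(t)=e^{t\rho|U|}\,\mathbb E(1-t)^{N(U)}$. The insertion identity for Gibbs measures gives

$$\Lambda^{(j)}(t)=e^{t\rho|U|}\,\mathbb E\big[(1-t)^{N(U)}W_j\big],$$

where

$$W_j=\sum_{J\subset\{1,\ldots,j\}}(-1)^{|J|}(\rho|U|)^{j-|J|}\int_{U^J}H(Y)\prod_{i\in J}\xi(y_i)\,dY.$$

Expand $H$ in graphs. Summing over whether an isolated vertex belongs to $J$ produces a factor $-F$. Every other component has a spanning forest of stars, each with at least one leaf. So $|W_j|$ is bounded by a finite sum of terms

$$|F|^iQ_{l_1}\cdots Q_{l_s},\qquad i+\sum_{r=1}^s(l_r+1)=j.$$

If $j$ is large, then $i$, $s$, or some $l_r$ is large. Hölder's inequality therefore gives $\mathbb E|W_j|\lesssim e^{-A'_jd}$, with $\inf_jA'_j>0$ and $A'_j\to\infty$.

The prefactor $e^{t\rho|U|}$ is at most $e^{nd}$, *independently of $j$*. Taylor's theorem then yields, for large $k$,

$$\Lambda(1)=1+\sum_{j=1}^k\frac{\mathbb EW_j}{j!}+O(e^{-Ad}).$$

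Expand the logarithm. A monomial $\prod_r\mathbb EW_{j_r}$ with $\sum_rj_r>k$ has either many factors or one large index, so it is $O(e^{-Ad})$ when $k$ is large. The other monomials add up to the Taylor polynomial of $\ln\Lambda$ of degree $k$, evaluated at $t=1$. The integrals $\int_{U^j}u_j$ are the factorial cumulants of $N(U)$, so this is (11). ∎

For $X=(x_1,\ldots,x_n)$, define

$$\Delta(X)=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}\ln P(U_{X_J}).$$

For $n\ge2$, measure the spread of $X$ by

$$s(X)=\max_{X=X'\sqcup X''}\ \min_{x\in X''}\operatorname{dist}(x,\operatorname{aff}X')^2,$$

where both parts are nonempty and $\operatorname{aff}$ denotes the affine hull.

**Lemma 6.** *For every $A$ there is an integer $s_A$, independent of $n$, such that $\Delta(X)\lesssim e^{-Ad}$ whenever $s(X)\ge s_A$.*

*Proof.* Suppose $s(X)\ge R^2$ with $R>2$ fixed, and take a maximizing partition. Let $U'$ and $U''$ be unions of balls centered on subsets of $X'$ and $X''$. They are disjoint. Let $f'$ and $f''$ be falling factorials, of fixed orders, of $N(U')$ and $N(U'')$. By (10), all their fixed moments are $\lesssim1$. The insertion identity gives $\mathbb E\int\xi(\nabla f'')^2\lesssim1$ as well.

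Average $f''$ over the orthogonal transformations $O$ that fix $\operatorname{aff}X'$ pointwise, and call the result $\bar f$. These transformations preserve the measure and $f'$, so

$$\operatorname{Cov}(f',f'')=\operatorname{Cov}(f',\bar f).$$

Each point of $X''$ moves uniformly on a sphere of radius at least $R$ and dimension at least $d-n$. A unit ball covers a fraction at most $R^{-(d-n)}$ of that sphere. Hence any given $y$ belongs to $OU''$ with probability at most $nR^{-(d-n)}$.

The gradient of the rotated $f''$ vanishes outside $OU''$. The Cauchy–Schwarz inequality over $O$, followed by (9), gives $\operatorname{Var}\bar f\lesssim R^{-d}$. Therefore $\operatorname{Cov}(f',f'')\lesssim R^{-d/2}$.

It follows that each fixed factorial moment of $N(U'\cup U'')$ agrees, up to $\lesssim R^{-d/2}$, with that of an independent sum. Factorial cumulants are polynomials in these moments, so they are additive to the same accuracy. Lemma 5 gives

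$$\ln P(U'\cup U'')-\ln P(U')-\ln P(U'')\lesssim R^{-d/2}+e^{-Ad}.$$

The additive terms cancel in the alternating sum that defines $\Delta$. Take $R>\max(2,e^{2A})$. ∎

**Lemma 7.** *Every $u_n$ is $A$-polynomial for every $A$, uniformly in its arguments.*

*Proof.* The statement holds for $A=0$. Fix a target $A_*$, and put $s_*=s_{A_*+1}$. I show that if it holds for some $A\le A_*$, then it holds for $A+a$. Here $a\in(0,1]$ depends on $A_*$ but not on $A$ or $n$, so finitely many steps reach the target.

*Step 1: nonlinear terms.* Call $X$ admissible if $H(X)=1$. For admissible $X$, Möbius inversion gives

$$\rho_n(X)=\rho^n\exp\sum_{|J|\ge2}\Delta(X_J).$$

By Lemma 4, each $\Delta(X_J)$ in this sum equals $\pm\rho\,|\bigcap_{i\in J}V_{x_i}|$ up to $\lesssim e^{-a_1d}$. The intersection has volume at most $(3/4)^{d/2}$, so $\Delta(X_J)\lesssim e^{-ad}$ for sufficiently small $a$. By Lemma 5 and the induction hypothesis, $\Delta(X_J)$ is also $A$-polynomial.

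Passing to truncated functions gives, for $n\ge2$,

$$u_n(X)=\rho^n[\Delta(X)+\mathcal R]. \tag{13}$$

Here $\mathcal R$ is an entire function of the $\Delta(X_J)$, $|J|\ge2$, with no constant or linear term. Truncate its Taylor series at a high fixed order and apply rule (ii). This shows that $\mathcal R$ is $(A+a)$-polynomial.

*Step 2: the linear term.* Lemma 5 gives

$$\Delta(X)=\sum_{j=1}^k\frac{(-1)^j}{j!}\int u_j(Y)\,\sigma(X,Y)\,dY+O(e^{-(A_*+1)d}), \tag{14}$$

where

$$\sigma(X,Y)=\sum_J(-1)^{n-|J|}\,\mathbf 1\{Y\subset U_{X_J}\}.$$

The function $\sigma$ is bounded and independent of $\rho$. It vanishes unless $Y\subset U_X$ and every ball $V_{x_i}$ contains a point of $Y$. Call $Y$ in its support *typical* if $j\ge2$, $Y$ is admissible, and

$$s(Y)\ge\min\{s(X),s_*\}+\tfrac12. \tag{15}$$

I claim that the other configurations have volume $\lesssim e^{-ad}$.

Those with a point in two of the balls have volume $\lesssim\omega(1)$. Otherwise we can write $y_l=x_{\pi(l)}+z_l$, with $|z_l|<1$ and $\pi$ onto, so $j\ge n\ge2$. The inadmissible $Y$ have volume $\lesssim R_3$, since $K*K*K\le R_3$.

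To check (15), let $E$ be the linear span of the differences of points of $X$. Let $\Gamma$ be the Gram matrix of an orthonormal basis of $E$ together with $z_1,\ldots,z_j$. Its diagonal entries are at most one. Put $\beta=1/[2(s_*+1)]$. If $\Gamma$ has an eigenvalue below $1-\beta$, the inequality $\nu\le e^{\nu-1}$ for the other eigenvalues gives

$$\det\Gamma\le(1-\beta)e^\beta<1.$$

Now $\det\Gamma$ is the Gram determinant of the projections of the $z_l$ onto $E^\perp$. The Gram integration formula bounds the volume of this event by $\lesssim[(1-\beta)e^\beta]^{d/2}$. This rate does not depend on $n$ or $j$.

Outside that event,

$$\Big|v+\sum_lt_lz_l\Big|^2\ge(1-\beta)\Big(|v|^2+\sum_lt_l^2\Big)\qquad(v\in E).$$

Take a maximizing partition of $X$, and divide $Y=Y'\sqcup Y''$ according to $\pi$. The difference between a point of $Y''$ and a point of $\operatorname{aff}Y'$ has the displayed form, with $|v|^2\ge s(X)$ and one coefficient $t_l$ equal to one. Hence $s(Y)\ge(1-\beta)(s(X)+1)$, which implies (15). The claim follows for sufficiently small $a$.

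By rule (i), the atypical part of (14) is $(A+a)$-polynomial.

*Step 3: downward induction on the spread.* Consider the following statement: for all $n\ge2$, $u_n(X)$ is $(A+a)$-polynomial on admissible $X$ with $s(X)\ge r$.

It holds for $r=s_*$, by Lemma 6 and (13). Suppose it holds for $r+\frac12\le s_*$. If $s(X)\ge r$, then (15) shows that the typical part of (14) is $(A+a)$-polynomial. By Step 2 and (13), the statement holds for $r$. After $2s_*$ steps it holds for $r=0$, that is, for all admissible $X$.

For admissible $X$, the function $\rho_n$ is a sum of products of such Ursell functions and of $u_1=\rho$. For all other $X$ it vanishes. Thus every $\rho_n$ is $(A+a)$-polynomial everywhere, and so is every $u_n$. ∎

*Proof of Theorem 1.* Lemmas 2 and 3 prove the assertion for the PY routes. For the true fluid, the excess chemical potential is

$$\mu_{\rm ex}=\ln(\lambda/\rho)=-\ln P(V_0).$$

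By Lemmas 5 and 7, it is $A$-polynomial for every $A$. Integrating $dp=\rho\,d\ln\lambda$ gives

$$Z(\rho)=1+\mu_{\rm ex}(\rho)-\int_0^1\mu_{\rm ex}(t\rho)\,dt.$$

So $Z$ has the same property, and Lemma 2 applies. ∎

I close with the limits of the result and a conjecture. The theorems are asymptotic and give no explicit threshold dimension. They do not improve the numerical fits for $d=5$ or $d=7$, which extend to densities well above $cd$. The published coefficients [1,7,8] give $\alpha^{(d)}\simeq0.79$, $0.68$, and $0.60$ for $d=3$, $5$, and $7$. The decay in (4) is slow, with exponential factor $0.974^d$, which helps to explain why low-dimensional data could suggest a nonzero limit.

The theorems do establish, for large $d$, the regularity anticipated in Ref. [6]: one density-independent weight cancels the leading errors of both PY routes. The restriction $c<c_0$ comes from the range of inequality (9) and the estimate in Lemma 4. I conjecture that Theorems 1 and 2 hold for every fixed $c$.

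**Table I.** Leading errors as $d\to\infty$, uniformly for $0<\rho\le cd$. Apart from the displayed power of $\rho$, each error has magnitude $b^{d/2}e^{o(d)}$.

| Approximation | $Z-Z_{\rm approx}$ | $b$ |
|---|---|---|
| Virial series through $B_3$ | $-\frac38R_4\rho^3$ | $16/27\simeq0.593$ |
| PY, compressibility route | $-\frac18R_4\rho^3$ | $16/27\simeq0.593$ |
| Eq. (1) with $\alpha=(d+1)/2d$ | $-\frac1{16}R_4\rho^3$ | $16/27\simeq0.593$ |
| PY, virial route | $\frac14\omega(1)^2\rho^3$ | $9/16\simeq0.563$ |
| Virial series through $B_4$; LM with bounded $\zeta$ | $\frac25R_5\rho^4$ | $125/256\simeq0.488$ |
| Eq. (1) with the weight (2) (this work) | $\frac15\alpha^{(d)}R_5\rho^4$ | $30375/65536\simeq0.463$ |
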